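\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathfrak B}
\newcommand{\cH}{\mathcal H}
\newcommand{\pa}{\partial}
\newcommand{\out}{\mathrm{out}}
\renewcommand{\phi}{\varphi}

\title[Peak sections and the Bergman kernel]{A short proof of the Bergman kernel expansion by peak sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Liu and Lu that the Bergman kernel has a complete asymptotic expansion which is already determined by the peak sections. The proof rests on a one-line recursion and one inequality, and quotes only H\"ormander's estimate. For real analytic metrics it bounds the remainder of the truncated series. An example shows that the full series can diverge.
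\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(L,h_L)$ be a positive Hermitian line bundle over a compact complex manifold $M$ of dimension $n$, and let $\omega=\mathrm{Ric}(h_L)$ be the polarized K\"ahler form. Let $(E,h_E)$ be a Hermitian holomorphic vector bundle of rank $r$, and let $\B_m$ be the Bergman kernel of $H^0(M,L^m\otimes E)$ on the diagonal.

Tian \cite{Ti} found the leading behavior of $\B_m$ by means of peak sections. Catlin \cite{Ca} and Zelditch \cite{Ze} obtained all the terms from the parametrix of Boutet de Monvel and Sj\"ostrand.

\begin{theorem}[Catlin, Zelditch]\label{CZ}
There are smooth sections $a_0=I,a_1,\dots$ of $\mathrm{End}(E)$ such that, for all $s,\mu\ge0$,
\begin{equation}\label{cz}
\Big\|\B_m-\sum_{j=0}^sa_jm^{n-j}\Big\|_{\mathcal C^\mu}\le C_{s,\mu}\,m^{n-s-1}.
\end{equation}
\end{theorem}

Many proofs are now available. Dai, Liu and Ma \cite{DLM} use the heat kernel. Berman, Berndtsson and Sj\"ostrand \cite{BBS}, and later Hitrik and Stone \cite{HS}, construct local kernels from almost holomorphic extensions. Hou \cite{Hou} develops a symbolic calculus. The most elementary proof we know is that of Hezari, Kelleher, Seto and Xu \cite{HKSX}, who perturb the Bargmann--Fock kernel.

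Liu and Lu \cite{LL} proved more: a small number of peak sections accounts for the whole expansion. Our aim is to give a simple proof of their theorem, which includes a proof of Theorem~\ref{CZ}. We write $|F|_{\mu,x}$ for the maximum of the derivatives of $F$ of order at most $\mu$ at the point $x$, in a fixed finite atlas.

\begin{theorem}[Liu, Lu]\label{main}
Let $k=k(m)$ be integers tending to infinity, for example $k=[\varepsilon(\log m)^2]$. Let $\B^k_{m,x}$ be the Bergman kernel of the span of the first $k$ peak sections at $x$ (Definition~\ref{peak}). For all $s,\mu\ge 0$ there is a constant $C$, independent of $m$ and $x$, such that
\begin{enumerate}
\item $\big|\B^k_{m,x}-\sum_{j=0}^sa_jm^{n-j}\big|_{\mu,x}\le Cm^{n-s-1}$;
\item $\big|\B_m-\B^k_{m,x}\big|_{\mu,x}\le Cm^{n-s-1}$.
\end{enumerate}
Moreover, given $\mu$ and a nondecreasing sequence $\beta(m)\to\infty$, there is a nondecreasing sequence of integers $\alpha(m)\to\infty$ such that, for large $m$,
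\begin{equation}\label{diag}
\Big\|\B_m-\sum_{j=0}^{\alpha(m)}a_jm^{n-j}\Big\|_{\mathcal C^\mu}\le\beta(m)\,m^{n-\alpha(m)-1}.
\end{equation}
\end{theorem}

As in the proof in \cite[\S3]{LL}, the constant depends on $s$ and $\mu$, and $\B^k_{m,x}$ is differentiated at the center $x$ with the sections held fixed. (A norm over all of $M$ cannot be meant in (1) and (2), since the integral of $\operatorname{tr}\B^k_{m,x}$ is at most $k$.)

For real analytic metrics, \cite[Theorem 1.3, Corollary 1.1]{LL} assert in addition that $\|a_j\|_{\mathcal C^\mu}\le C^j$, and that the infinite series converges and approximates $\B_m$ within $m^ne^{-\varepsilon(\log m)^3}$. Hezari, Lu and Xu \cite[\S1]{HLX} noted that the argument contains errors, but had no counterexample. The assertion is in fact false:

\begin{prop}\label{conic}
Let $M=\mathbb{CP}^1$, let $L=\mathcal O(2)$ carry the real analytic metric $(1+|w|^2+|w|^4)^{-1}$, and let $E$ be the trivial Hermitian line bundle. Then $\sum_ja_j(0)m^{-j}$ diverges for every $m$.
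\end{prop}

The remainder estimate does hold once the series is truncated, and our proof gives it with little extra work.

\begin{theorem}\label{analytic}
Suppose that $h_L$ and $h_E$ are real analytic near $x_0$. There is a neighborhood $U$ of $x_0$, and for each $\mu$ a constant $C$, such that $\|a_j\|_{\mathcal C^\mu(U)}\le C^{j+1}(j!)^2$ for all $j$, and
\[
\Big\|\B_m-\sum_{j=0}^sa_jm^{n-j}\Big\|_{\mathcal C^\mu(U)}\le C^{s+1}\big((s+1)!\big)^2m^{n-s-1}
\]
for large $m$ and all $s\le\sqrt m/20$. In particular, for large $m$ the remainder is at most $m^ne^{-\frac12(\log m)^3}$ if $s=[(\log m)^2]$, and at most $m^ne^{-c\sqrt m}$ if $s=[c\sqrt m]$ with $c>0$ small.
\end{theorem}

\begin{rem}
For trivial $E$, bounds of this size are due to \cite{HLX}, where it is asked whether peak sections can produce them. They are not optimal: analytic microlocal methods give $C^{j+1}j!$ and a remainder $e^{-cm}$ \cite{RSV,De}.
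\end{rem}

The idea of the proof is as follows. After rescaling by $t=m^{-1/2}$, the $L^2$ product near $x$ is a Gaussian product with a density $\rho=I+t\rho_1+\cdots$. The section that represents a given derivative at $x$ should therefore solve $\Pi_0(\rho u)=q$, where $\Pi_0$ is the Bargmann projection and $q$ is a monomial. This equation is solved term by term by polynomials, and Lemma~\ref{key} bounds the distance to the true section by the error in the equation. A cut-off polynomial is essentially a combination of peak sections, so Theorems~\ref{CZ} and~\ref{main} follow from the same estimate.

Several ingredients are borrowed. Cutting off and correcting by H\"ormander's estimate goes back to \cite{Ti}, and its use on approximate reproducing kernels to \cite{BBS}. The rescaled expansion is used in \cite{DLM,HKSX}. Describing a weighted Bergman kernel by inverting a Toeplitz operator is a familiar idea; see \cite{En}. Lemma~\ref{calc} is a simpler form of \cite[Lemma 3.1]{LL}.

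The closest earlier argument is \cite{HKSX}. It builds a kernel in two variables by a separate combinatorial proposition, controls it by three remainder lemmas, compares it with the global kernel, and uses a smooth family of Bochner coordinates for the derivatives. Here the recursion \eqref{rec} replaces the first step, Lemma~\ref{key} replaces the next two, and the charts need not even depend continuously on the point. Compared with \cite{LL}, we need no singular weights, no $K$-coordinates of high order, no matrices of growing size, and no form of Ruan's almost orthogonality lemma \cite{Ru}.

After fixing notation in \S\ref{s2}, we reduce Theorems~\ref{CZ} and~\ref{main} to two assumptions in \S\ref{s3}. Peak sections are defined in \S\ref{s4}, and the assumptions are verified in \S\ref{s5}. Only the analytic statements use \S\ref{s6}. The Appendix constructs the charts.

\section{Preliminaries}\label{s2}

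We assume that $m$ is large; finitely many values of $m$ can be absorbed in the constants. All constants are independent of $m$ and of the base point $x$.

Let $(\cdot,\cdot)$ and $\|\cdot\|$ be the $L^2$ product and norm on sections of $L^m\otimes E$, with volume form $\omega^n/n!$. Put $\cH_m=H^0(M,L^m\otimes E)$. For a subspace $V\subset\cH_m$ with orthonormal basis $\{T_i\}$, let $\Pi_V$ be the orthogonal projection onto $V$, and let
\[
\B_V(y)=\sum_iT_i(y)\otimes T_i(y)^*\in\mathrm{End}(E_y).
\]
Thus $\B_m=\B_{\cH_m}$. We write $\Pi=\Pi_{\cH_m}$.

In local holomorphic frames $e_L$ and $e=(e_1,\dots,e_r)$, let $|e_L|^2=e^{-\phi}$, so that $\omega=\frac{\sqrt{-1}}{2\pi}\pa\bar\pa\phi$, and let $h$ be the matrix of $h_E$. A \emph{normal chart} at $x$ consists of such frames and of holomorphic coordinates $\zeta$ centered at $x$, with
\[
\phi=|\zeta|^2+O(|\zeta|^4),\qquad h(0)=I.
\]
We fix a normal chart at every $x$, on a ball of fixed radius. We require that each derivative of the transition functions to and from the fixed atlas be bounded independently of $x$. Such charts exist by the Appendix.

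On $\C^n$ let $d\gamma=\pi^{-n}e^{-|z|^2}d\lambda$, where $\lambda$ is Lebesgue measure. For $\C^r$-valued functions put $\langle f,g\rangle=\int g^*f\,d\gamma$, with norm $\|\cdot\|_\gamma$. A set as a subscript restricts the integral to that set. Polynomials are $\C^r$-valued unless stated otherwise, and a \emph{monomial} is a function $z^Pe_a$. Let $\Pi_0$ be the orthogonal projection of $L^2(\gamma)$ onto its holomorphic elements.

The monomials are orthogonal for every radial weight, and polar coordinates give
\[
\int|z|^{2l}|z^P|^2d\gamma=P!\,(|P|+n)(|P|+n+1)\cdots(|P|+n+l-1).
\]
It follows that $\Pi_0(z^P\bar z^Q)=\pa^Qz^P$, and that
\begin{equation}\label{mom}
\big\||z|^lp\big\|_\gamma^2\le(D+n+l)^l\,\|p\|_\gamma^2
\end{equation}
for every holomorphic polynomial $p$ of degree at most $D$.

Now rescale the normal chart at $x$. Put
\[
t=m^{-1/2},\qquad\zeta=tz,\qquad\sigma=1+|z|^2,\qquad\Omega=\{|z|\le R\},
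\]
where $\log m\le R\le m^{1/4}$. We take $R=\log m$ except in \S\ref{s6}. Write a section near $x$ as $T=m^{n/2}e_L^m\otimes e\,f_T(z)$, with $f_T$ a column vector. The contribution of $\Omega$ to $(T,T')$ is then $\langle\rho f_T,f_{T'}\rangle_\Omega$, where $\rho$ is the Hermitian matrix
\[
\rho=\exp\big(|z|^2-t^{-2}\phi(tz)\big)\,\det(\phi_{i\bar j})(tz)\,h(tz).
\]

By Taylor's formula with integral remainder, $\phi-|\zeta|^2=\sum_\kappa\zeta^\kappa\psi_\kappa(\zeta)$, where $\zeta^\kappa$ runs over the products of four real coordinates and $\psi_\kappa$ is smooth. The exponent in $\rho$ is thus $-\sum t^2z^\kappa\psi_\kappa(tz)$. Hence $\rho=F(tZ)$, where $F$ is smooth and independent of $t$, and $Z$ lists the real coordinates of $z$ and their products in pairs. We have $|Z|\le C\sigma$, and $tZ$ is bounded on $\Omega$. Expanding $F$ at the origin, we get for every $N$
\begin{equation}\label{rho}
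C^{-1}I\le\rho\le CI,\qquad\rho=\sum_{j<N}t^j\rho_j+O\big((t\sigma)^N\big)\qquad\text{on }\Omega.
\end{equation}
Here $\rho_0=I$, and $\rho_j$ is a matrix polynomial in $z,\bar z$ of degree at most $2j$, with coefficients bounded in $x$. Since $\rho$ is unchanged under $(t,z)\mapsto(-t,-z)$, we have $\rho_j(-z)=(-1)^j\rho_j(z)$.

For a holomorphic polynomial $q=\sum q_Pz^P$, put $\ell_q(f)=\sum q_P^*\,\pa^Pf(0)$. This equals $\langle f,q\rangle$ when $f$ is a holomorphic polynomial. Define $K_q\in\cH_m$ by
\[
(T,K_q)=\ell_q(f_T)\qquad\text{for all }T\in\cH_m.
\]

\section{An abstract criterion for the expansion}\label{s3}

\begin{definition}
A sequence of functions $F_m(x)$ has an expansion if there are an integer $j_0$ and bounded functions $b_j(x)$ such that $F_m=\sum_{j_0\le j<N}b_jt^j+O(t^N)$ for every $N$, uniformly in $x$.
\end{definition}

\begin{lemma}\label{calc}
Let $F_m$ be smooth functions on a ball. Suppose that $F_m$ and each partial derivative $D^\nu F_m$ have expansions. Then the coefficients $b_j$ of $F_m$ are smooth, and those of $D^\nu F_m$ are $D^\nu b_j$.
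\end{lemma}

\begin{proof}
By induction on $j$, each coefficient is a uniform limit of continuous functions, hence continuous. Let $c_j$ be the coefficients of $dF_m$. Insert the expansions in $F_m(y)-F_m(x)=\int_{[x,y]}dF_m$ and compare powers of $t$. This gives $b_j(y)-b_j(x)=\int_{[x,y]}c_j$, so $b_j$ is $\mathcal C^1$ and $db_j=c_j$. Now repeat the argument for the derivatives of $F_m$.
\end{proof}

\begin{theorem}\label{abstract}
Let $V_{m,x}$ be the span of the first $k(m)$ peak sections at $x$. Theorems~\ref{CZ} and~\ref{main} hold if, for all monomials $q,q'$,
\begin{enumerate}
\item[(A)] $(K_q,K_{q'})$ has an expansion, which is of the form $\langle q,q'\rangle+b_2t^2+b_4t^4+\cdots$ when $q,q'$ are constant;
\item[(B)] $\operatorname{dist}(K_q,V_{m,x})=O(m^{-\infty})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\{T_i\}$ be an orthonormal basis of a subspace $V\subset\cH_m$, and put $G=\sum f_{T_i}f_{T_i}^*$. In the normal chart at $x$,
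\[
\B_V=m^ne^{-m\phi(\zeta)}\,G(\zeta/t)\,h(\zeta).
\]
For $q=z^Qe_b$ and $q'=z^Pe_a$, the $(a,b)$ entry of $\pa^P\bar\pa^QG(0)$ is
\[
\sum_i(T_i,K_{q'})(K_q,T_i)=(\Pi_VK_q,\Pi_VK_{q'}).
\]
A derivative of order $l$ of $e^{-m\phi}$ at $\zeta=0$ is a polynomial in $m$ of degree at most $l/2$. By the Leibniz and chain rules, each entry of a derivative of order at most $\mu$ in the fixed atlas therefore has the form
\begin{equation}\label{jet}
D^\nu\B_V(x)=m^n\sum_{l=0}^\mu t^{-l}\sum_{q,q'}c_{l,q,q'}(x)\,(\Pi_VK_q,\Pi_VK_{q'}).
\end{equation}
Here $q,q'$ run over the monomials of degree at most $\mu$, and the functions $c_{l,q,q'}$ are bounded and independent of $m$ and $V$.

Take $V=\cH_m$. By (A), every derivative of $\B_m$ has an expansion, and the expansion of $\B_m(x)=m^nG(0)$ is of the form $m^n(I+a_1m^{-1}+\cdots)$. Lemma~\ref{calc} now gives Theorem~\ref{CZ}.

Next take $V=V_{m,x}^\perp$. Then $\B_V=\B_m-\B^k_{m,x}$ and $\|\Pi_VK_q\|=\operatorname{dist}(K_q,V_{m,x})$. So (B) and \eqref{jet} give part (2) of Theorem~\ref{main}, and part (1) follows from (2) and \eqref{cz}.

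Finally, let $\alpha(m)$ be the largest $s\le m$ with $C_{s,\mu}\le\beta(m)$. It is defined for large $m$, is nondecreasing, and tends to infinity. With this choice \eqref{cz} implies \eqref{diag}.
\end{proof}

\section{Peak sections}\label{s4}

The only global result we use is H\"ormander's estimate, in the following standard form (see \cite{Dem} or \cite[Theorem 1.5.5]{MM}).

\begin{prop}\label{hor}
There are constants $C,m_0$ such that $\|S-\Pi S\|^2\le Cm^{-1}\|\bar\pa S\|^2$ for all $m\ge m_0$ and all smooth sections $S$ of $L^m\otimes E$.
\end{prop}

Let $\chi(z)=\eta(|z|^2/R^2)$, where $0\le\eta\le1$ is smooth, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For a holomorphic polynomial $p$, let $[p]$ be the smooth section supported in $\Omega$ with $f_{[p]}=\chi p$.

Write $\|\cdot\|_\out$ for the Gaussian norm over $\{|z|\ge R/2\}$. Since $R\ge\log m$, every fixed power of $\sigma$ has $\|\cdot\|_\out$-norm $O(m^{-\infty})$. The form $\bar\pa\chi$ vanishes for $|z|\le R/2$ and has length $O(\sqrt m)$ with respect to $\omega$. So Proposition~\ref{hor} and \eqref{rho} give
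\begin{equation}\label{corr}
\big\|[p]-\Pi[p]\big\|\le C\|p\|_\out,
\end{equation}
with $C$ independent of $p$.

\begin{definition}\label{peak}
List the monomials as $p_1,p_2,\dots$ in order of increasing degree. Sections $S_1,S_2,\ldots\in\cH_m$ are peak sections at $x$ if $\|S_j-[p_j]\|=O(m^{-\infty})$ for each fixed $j$, uniformly in $x$.
\end{definition}

By \eqref{corr}, the sections $\Pi[p_j]$ are peak sections. The definition also covers the sections of \cite[\S4]{LL}, up to scalar factors that do not affect the span. Those are built in $K$-coordinates and $K$-frames, which are normal charts, and they differ from $[p_j]$, normalized in $L^2$, by a correction of norm $O(e^{-(\log m)^2/8})$. Theorem~\ref{main} will be proved for every choice of peak sections.

\section{On a substitute for the lemma of Ruan}\label{s5}

The next inequality passes from the Gaussian model to the manifold. The point of its proof is to continue a holomorphic section beyond $\Omega$ by its Taylor polynomial.

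\begin{lemma}\label{key}
Let $g$ be a polynomial in $z,\bar z$ of degree at most $D$, where $2(D+n+1)\le R^2$, and let $q=\Pi_0g$. Then for every holomorphic polynomial $u$,
\[
\big\|K_q-[u]\big\|\le C\big(\|\chi\rho u-g\|_\gamma+\|u\|_\out\big),
\]
with $C$ independent of $u$, $g$ and $D$.
\end{lemma}

\begin{proof}
Let $T\in\cH_m$ and $f=f_T$, and let $p$ be the Taylor polynomial of $f$ of degree $D$. Define $\tilde f=f$ on $\Omega$ and $\tilde f=p$ outside $\Omega$.

Averaging over the rotations $z\mapsto e^{i\theta}z$ shows that $f-p$ is orthogonal on $\Omega$ to all polynomials in $z,\bar z$ of degree at most $D$. This has two consequences. First,
\[
\langle\tilde f,g\rangle=\langle p,g\rangle=\langle p,q\rangle=\ell_q(f)=(T,K_q).
\]
Second, $\|p\|_\Omega\le\|f\|_\Omega$. By \eqref{mom},
\[
\|p\|^2_{\C^n\setminus\Omega}\le R^{-2}\big\||z|p\big\|_\gamma^2\le\tfrac12\|p\|_\gamma^2,
\]
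so $\|p\|_{\C^n\setminus\Omega}\le\|p\|_\Omega$. Therefore $\|\tilde f\|_\gamma^2\le2\|f\|_\Omega^2\le C\|T\|^2$.

Since $(T,\Pi[u])=(T,[u])=\langle\tilde f,\chi\rho u\rangle$, we obtain
\[
\big|(T,K_q-\Pi[u])\big|=\big|\langle\tilde f,g-\chi\rho u\rangle\big|\le C\|T\|\,\|\chi\rho u-g\|_\gamma.
\]
Take $T=K_q-\Pi[u]$ and apply \eqref{corr}.
\end{proof}

Given a monomial $q$, define holomorphic polynomials $u_j$ by
\begin{equation}\label{rec}
u_0=q,\qquad u_j=-\Pi_0\big(\rho_1u_{j-1}+\cdots+\rho_ju_0\big).
\end{equation}
They do not depend on $m$, their coefficients are bounded in $x$, and $\deg u_j\le\deg q+2j$.

\begin{theorem}\label{approx}
Let $N\ge1$ and $u=\sum_{j<N}t^ju_j$. Then $\|K_q-[u]\|=O(t^N)$.
\end{theorem}

\begin{proof}
Put $g=\sum_{i+j<N}t^{i+j}\rho_iu_j$. Then $\deg g\le\deg q+2N$, and \eqref{rec} says exactly that $\Pi_0g=q$. Moreover,
\begin{equation}\label{res}
\chi\rho u-g=\sum_{j<N}t^j\Big(\chi\rho-\sum_{i<N-j}t^i\rho_i\Big)u_j.
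\end{equation}
On $\{|z|\le R/2\}$, this is bounded by $Ct^N$ times a fixed power of $\sigma$, by \eqref{rho}. On $\{|z|\ge R/2\}$, both it and $u$ are bounded by $C$ times a fixed power of $\sigma$. Hence $\|\chi\rho u-g\|_\gamma+\|u\|_\out=O(t^N)$, and Lemma~\ref{key} applies.
\end{proof}

\begin{proof}[Proofs of Theorem~\ref{CZ} and Theorem~\ref{main}]
We verify the assumptions of Theorem~\ref{abstract}. On the unit ball $\chi=1$, so $f_{K_q}-u$ is holomorphic there, with $L^2$ norm at most $C\|K_q-[u]\|$. Since $(K_q,K_{q'})=\ell_{q'}(f_{K_q})$, the Cauchy estimates give
\begin{equation}\label{gram}
\Big|(K_q,K_{q'})-\sum_{j<N}t^j\langle u_j,q'\rangle\Big|\le C\big\|K_q-[u]\big\|,
\end{equation}
with $C$ independent of $N$. The right side is $O(t^N)$. If $q$ is constant, then $u_j(-z)=(-1)^ju_j(z)$ by induction, so $\langle u_j,q'\rangle=0$ for odd $j$ and constant $q'$. This proves (A).

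For fixed $N$, the polynomial $u$ is a combination of a fixed number of the $p_j$, with bounded coefficients. For large $m$ the same combination of the $S_j$ lies in $V_{m,x}$, and it differs from $[u]$ by $O(m^{-\infty})$. Thus $\operatorname{dist}(K_q,V_{m,x})=O(t^N)$ for every $N$, which is (B).
\end{proof}

\begin{rem}
The proof yields the formula $a_j(x)q=u_{2j}(0)$ for constant $q$.
\end{rem}

\begin{rem}
In \cite{LL} the order of the $K$-coordinates grows with $m$. This is allowed here. The proof of Theorem~\ref{main}(2) uses the normal chart only on $|\zeta|\le\log m/\sqrt m$, and only through the bounds on its derivatives. So the chart defining the peak sections may vary with $m$, as long as these bounds stay uniform on that ball.
\end{rem}

\section{The real analytic case}\label{s6}

\begin{proof}[Proof of Theorem~\ref{analytic}]
We follow the constants in the proof of Theorem~\ref{approx}. Take $R=t^{-1/2}$ and the charts of the Appendix. For $x$ in a small neighborhood $U$ of $x_0$, the function $F$ of \S\ref{s2} extends holomorphically, with a uniform bound, to a fixed complex ball about the origin. We claim that there is $A\ge4$ such that, on all of $\C^n$ and for all $j\ge1$,
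\begin{equation}\label{cauchy}
|\rho_j|\le(A\sigma)^j,\qquad\Big|\chi\rho-\sum_{i<j}t^i\rho_i\Big|\le(At\sigma)^j.
\end{equation}
Indeed, the Cauchy estimates give $A_0\ge4$ such that $|\rho_j|\le(A_0\sigma)^j$, and such that $\sum t^i\rho_i$ converges to $\rho$ where $y:=A_0t\sigma\le\frac12$. There $\chi=1$, and the tail of the series is at most $2y^j$. Where $y>\frac12$, the second quantity in \eqref{cauchy} is at most $C+\sum_{i<j}y^i\le(C+j)(2y)^j$. This proves the claim.

Let $q,q'$ be monomials of degree at most $\mu$, and let $N\ge1$. Put $D=\mu+2N$ and $\Lambda=A(1+D+n+2N)$, so that $\Lambda\le CN$. By \eqref{mom} and the binomial theorem,
\[
\|(A\sigma)^ip\|_\gamma\le\Lambda^i\|p\|_\gamma
\]
for $i\le N$ and all holomorphic polynomials $p$ of degree at most $D$. Hence \eqref{rec} gives $\|u_j\|_\gamma\le\sum_{i=1}^j\Lambda^i\|u_{j-i}\|_\gamma$, and by induction
\[
\|u_j\|_\gamma\le(2\Lambda)^j\|q\|_\gamma\qquad(j\le N).
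\]
By \eqref{res} and \eqref{cauchy}, and because $At\sigma\ge1$ on $\{|z|\ge R/2\}$, both $\|\chi\rho u-g\|_\gamma$ and $\|u\|_\out$ are at most
\[
\sum_{j<N}t^j\big\|(At\sigma)^{N-j}u_j\big\|_\gamma\le(2\Lambda t)^N\|q\|_\gamma.
\]
Lemma~\ref{key} applies when $N\le\sqrt m/5$ and $m$ is large. With \eqref{gram} we conclude that
\begin{equation}\label{gev}
|\langle u_N,q'\rangle|\le(CN)^N,\qquad\Big|(K_q,K_{q'})-\sum_{j<N}t^j\langle u_j,q'\rangle\Big|\le(CNt)^N,
\end{equation}
the first for all $N\ge1$ and the second for $N\le\sqrt m/5$.

Insert \eqref{gev} in \eqref{jet}, with $V=\cH_m$ and with $N=2s+2+l$ in the $l$-th term. By Lemma~\ref{calc}, the terms retained add up to $\sum_{j\le s}D^\nu a_j(x)m^{n-j}$. The error is at most $m^{n-s-1}(CN')^{N'}$, where $N'=2s+2+\mu$. In the same way,
\[
D^\nu a_j(x)=\sum_{l,q,q'}c_{l,q,q'}(x)\,\langle u_{2j+l},q'\rangle.
\]
Since $(2j+\mu)^{2j+\mu}\le C^{j+1}(j!)^2$, both estimates of the theorem follow. Its last assertion follows from $(s+1)!\le(s+1)^{s+1}$.
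\end{proof}

\begin{proof}[Proof of Proposition~\ref{conic}]
The metric is induced by the embedding $w\mapsto[1:w:w^2]$, so it is positive and real analytic on $\mathbb{CP}^1$. Put $\varrho=|w|^2$ and $y=\log(1+\varrho+\varrho^2)$. Then $\omega=\frac1{2\pi}dv\wedge d\arg w$, where
\[
v=\varrho\frac{dy}{d\varrho}=2-\tfrac12e^{-y}\big(3+\sqrt{4e^y-3}\big).
\]
The sections $w^j$ are orthogonal, and only the section $1$ is nonzero at $w=0$. All derivatives of $v(y)$ are bounded on $[0,\infty)$, so integration by parts gives
\[
\frac m{\B_m(0)}=m\|1\|^2=m\int_0^\infty e^{-my}v'(y)\,dy\sim\sum_{j\ge0}v^{(j+1)}(0)\,m^{-j}.
\]
If the power series $\sum a_j(0)\tau^j$ had a positive radius of convergence, so would its reciprocal $\sum v^{(j+1)}(0)\tau^j$. Then $|v^{(j)}(0)|\le C^j$ for $j\ge1$, and $v$ would extend to an entire function. So would $\sqrt{4e^y-3}$, which is impossible because $4e^y-3$ has a simple zero at $y=\log\frac34$.
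\end{proof}

\appendix

\section{Normal charts}

We recall the first step of Bochner's normalization \cite{Bo}. Cover $M$ by finitely many coordinate balls over which $L$ and $E$ are trivial, so that slightly smaller balls still cover $M$. The smaller balls form the fixed atlas.

Given $x$ in one of them, make an affine change to coordinates $w$ centered at $x$ with $\phi_{i\bar j}(0)=\delta_{ij}$. Make a constant change of the frame of $E$ so that $h(0)=I$. Then
\[
\phi=2\operatorname{Re}b(w)+|w|^2+2\operatorname{Re}\sum_j\bar w_jQ_j(w)+O(|w|^4),
\]
where $b$ is a scalar holomorphic polynomial of degree at most three and the $Q_j$ are holomorphic quadratic forms. Replacing $e_L$ by $e^be_L$ removes the first term. The substitution $w=\zeta-Q(\zeta)$ removes the third, so the resulting chart is normal.

The coefficients in these changes are bounded in $x$, and so are the inverses of the linear changes. This gives the uniformity required in \S\ref{s2}. If the metrics are real analytic near $x_0$, then for $x$ near $x_0$ the new $\phi$ and $h$ extend holomorphically in $(\zeta,\bar\zeta)$ to a fixed neighborhood of the origin, with uniform bounds, as required in \S\ref{s6}.

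\end{document}
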